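\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\eps{\varepsilon}
\def\Ran{{\mathrm{Ran\,}}}
\def\Im{{\mathrm{Im\,}}}
\def\tr{{\mathrm{tr\,}}}
\def\Pt{{\widetilde P}}
\def\Qt{{\widetilde Q}}
\def\Rt{{\widetilde R}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[P\'olya's inequality for planar elliptic pencils]{P\'olya's inequality
for planar elliptic pencils of arbitrary order, with applications to
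anisotropic buckling and spin--orbit Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hermitian matrix differential operators with constant coefficients
in the plane whose symbols have three homogeneous parts, of degrees $2m$,
$2m-1$ and $2m-2$, the first positive and the last non-positive. We prove that
on every simply connected domain of finite area the number of negative
Dirichlet eigenvalues is at most the phase space volume in Weyl's law. This
gives P\'olya's inequality, with the sharp constant and for every eigenvalue,
for the buckling of an arbitrary anisotropic clamped plate under an arbitrary
constant compressive load. It also applies to systems with first order terms,
such as the Laplacian in a constant non-abelian gauge potential above an
explicit energy.
\end{abstract}

\maketitle

\section{Introduction}

P\'olya conjectured that the eigenvalues of the Dirichlet Laplacian on a planar
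domain $\Omega$ satisfy $\lambda_k|\Omega|\geq 4\pi k$, so that the leading
term of Weyl's law bounds the counting function at every energy. He proved this
for tiling domains \cite{Polya}. For general domains Berezin \cite{Berezin} and
Li and Yau \cite{LiYau} obtained the inequality up to a factor $2$, and the
disc was settled much later by Filonov, Levitin, Polterovich and Sher
\cite{FLPS}. Very recently Tang and Wang \cite{TW} proved the conjecture for
all bounded simply connected planar domains. They attach to the boundary curve
a unitary monodromy operator on $\ell^2$ and follow its eigenphases along a
conformal exhaustion of the domain. The Neumann problem is treated in
\cite{TWN}, and Baur \cite{Baur} has expressed the remainder in Weyl's law
exactly through the eigenphases.

The same question can be asked for any elliptic problem with constant
coefficients. Levine and Protter \cite{LP} proved bounds of Li--Yau type for
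problems of elasticity, including the buckling of a clamped plate. Laptev
\cite{Laptev} treated general symbols, and Ashbaugh, Gesztesy, Laptev, Mitrea
and Sukhtaiev \cite{AGLMS} studied higher order buckling problems in connection
with Kre\u{\i}n--von Neumann extensions. As bounds for the counting function,
these results exceed the Weyl term by a constant factor. The sharp inequality
cannot be taken for granted: it fails for the Laplacian in a constant magnetic
field \cite{FLW} and for the fractional Laplacian \cite{KLS}.

For an isotropic plate under uniform pressure, the $k$-th buckling eigenvalue
is at least $\lambda_k$ and the Weyl terms of the two problems agree, so
\cite{TW} applies. If the plate or the load is anisotropic, then the set on
which the symbol is negative is in general not an ellipse, and need not even be
convex. Comparison with the Laplacian then loses a constant. First order terms
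in a system cause a similar difficulty, since they cannot usually be removed by
a change of gauge.

In this paper we consider symbols $A=P+R-Q$, where $P$, $R$ and $Q$ are
Hermitian matrix polynomials, homogeneous of degrees $2m$, $2m-1$ and $2m-2$,
with $P>0$ and $Q\geq0$. We obtain the following results:
\begin{itemize}
\item[i.] for $m=1$, a pair of block Toeplitz operators which transports the
solutions of $A(D)u=0$ along any curve, with only the Dirichlet data as a
source term, and whose commutator is semidefinite with the Weyl coefficient as
its trace (Section \ref{sec:toeplitz});
\item[ii.] for every $m$ and every simply connected $\Omega$ of finite area,
the bound
\[
\frac{|\Omega|}{16\pi^2}\int_0^{2\pi}
\tr\big[(P^{-1}R)^2+2P^{-1}Q\big](\cos\theta,\sin\theta)\,d\theta
\]
for the number of negative Dirichlet eigenvalues of $A(D)$, this quantity being
exactly the Weyl term (Theorem \ref{main});
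\item[iii.] P\'olya's inequality for anisotropic buckling problems of any order
(Corollary \ref{buckling});
\item[iv.] P\'olya's inequality for Laplacians with constant matrix gauge
potentials above an explicit energy (Corollary \ref{gauge}).
\end{itemize}

The plan of the counting argument in Sections \ref{sec:monodromy} and
\ref{sec:count} is due to Tang and Wang \cite{TW}, although we prove everything
that we use. What we add is the construction in Section \ref{sec:toeplitz},
which requires no rotational symmetry, and the reduction of order in Section
\ref{sec:order}. Our results do not cover domains with holes, indefinite loads
such as pure shear, or the vibration problem for anisotropic plates, in which
the orders of the two terms differ by four.

\section{Basic concepts and notation}

The following hypotheses are in force in the whole paper.
\begin{enumerate}
\item $\Omega\subset\R^2$ is an open set of finite area, and each of its
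components is simply connected.
\item $A(\xi)=P(\xi)+R(\xi)-Q(\xi)$, where $P$, $R$ and $Q$ are $N\times N$
matrix polynomials, Hermitian for $\xi\in\R^2$ and homogeneous of degrees $2m$,
$2m-1$ and $2m-2$ respectively, for some $m\geq1$.
\item $P(\xi)>0$ and $Q(\xi)\geq0$ for all $\xi\in\R^2\setminus\{0\}$.
\end{enumerate}
We write $D=-i\nabla$ and $\omega_\theta=(\cos\theta,\sin\theta)$. Scalar
products are linear in the first argument, and $n_-(Y)$ is the number of
negative eigenvalues of a Hermitian matrix $Y$.

\begin{definition}
We denote by $\kappa(A,\Omega)$ the supremum of the dimensions of the subspaces
of $C_c^\infty(\Omega;\C^N)$ on which the form $(A(D)u,u)_{L^2}$ is negative
definite, and we put
\[ V(A)=\int_{\R^2}n_-(A(\xi))\,d\xi . \]
\end{definition}

By the min-max principle, $\kappa(A,\Omega)$ is the number of negative
eigenvalues of the realisation of $A(D)$ with form domain
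$H_0^m(\Omega;\C^N)$. The corresponding Weyl term is $(2\pi)^{-2}|\Omega|V(A)$.

\begin{lemma}\label{volume}
We have
\[
V(A)=\frac14\int_0^{2\pi}
\tr\big[(P^{-1}R)^2+2P^{-1}Q\big](\omega_\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
For a unit vector $\omega$ let $R'=P^{-1/2}RP^{-1/2}$ and
$Q'=P^{-1/2}QP^{-1/2}$, evaluated at $\omega$, and set
\[ Y(\omega)=\begin{pmatrix}R'&Q'^{1/2}\\ Q'^{1/2}&0\end{pmatrix}. \]
For $r>0$ the matrix $A(r\omega)$ is congruent to $r+R'-r^{-1}Q'$, which is the
Schur complement of the lower right block in $r+Y(\omega)$. Hence
$n_-(A(r\omega))=n_-(r+Y(\omega))$, and $\int_0^\infty n_-(A(r\omega))\,r\,dr$
is half the sum of the squares of the negative eigenvalues of $Y(\omega)$.
Since $Y(-\omega)$ is unitarily equivalent to $-Y(\omega)$, we obtain
$V(A)=\frac14\int_0^{2\pi}\tr Y(\omega_\theta)^2\,d\theta$.
\end{proof}

We shall need the matrix Fej\'er--Riesz theorem in the following form.

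\begin{proposition}\label{FR}
Let $F(\xi)$ be an $N\times N$ matrix polynomial, homogeneous of degree $2n$
and positive semidefinite on $\R^2$. Then $F(\xi)=B(\xi)^*B(\xi)$ on $\R^2$ for
an $N\times N$ matrix polynomial $B$ which is homogeneous of degree $n$. If
$F(\xi)>0$ for $\xi\neq0$, then $B$ can be chosen so that $B(1,t)$ is
invertible whenever $\Im t\geq0$.
\end{proposition}

\begin{proof}
By \cite[Chapter 6]{RR}, the polynomial $F(1,t)$ equals $b(t)^*b(t)$ on $\R$,
where $b$ is a matrix polynomial of degree at most $n$ which is outer in the
upper half-plane. If $F(1,t)$ is positive definite on $\R$, then $\det b$ has
no zeros in the closed upper half-plane. Take $B(\xi)=\xi_1^nb(\xi_2/\xi_1)$.
\end{proof}

\section{The Toeplitz operators $X_1$ and $X_2$}\label{sec:toeplitz}

Until the end of Section \ref{sec:count} we assume that $m=1$ and $Q=I$. Write
$P=B^*B$ as in the second part of Proposition \ref{FR}, and define
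\[
\sigma(\xi)=\xi_1\sigma_1+\xi_2\sigma_2
=\begin{pmatrix}R(\xi)&B(\xi)^*\\ B(\xi)&0\end{pmatrix},\qquad \xi\in\R^2 .
\]
For $\psi=(u,v)$ the equation $\sigma(D)\psi=\psi$ means that $v=B(D)u$ and
$A(D)u=0$. For $\xi\neq0$ the Hermitian matrix $\sigma(\xi)$ is invertible,
with
\begin{equation}\label{inverse}
\sigma^{-1}=\begin{pmatrix}0&B^{-1}\\ (B^*)^{-1}&-(B^*)^{-1}RB^{-1}\end{pmatrix}.
\end{equation}
Put $L(t)=\sigma_1+t\sigma_2$, so that $\norm{L(t)^{-1}}\leq C(1+|t|)^{-1}$ on
$\R$. By (\ref{inverse}) we have $\tr\sigma^{-2}=\tr[(P^{-1}R)^2+2P^{-1}]$. The
substitution $t=\tan\theta$ and Lemma \ref{volume} therefore give
\begin{equation}\label{traceL}
\int_\R\tr L(t)^{-2}\,dt
=\int_{-\pi/2}^{\pi/2}\tr\sigma(\omega_\theta)^{-2}\,d\theta=2V(A).
\end{equation}

\begin{definition}
Let $\cH=L^2(\R;\C^{2N})$, let $\cK\subset\cH$ be the Hardy space of the upper
half-plane, let $\Pi$ be the orthogonal projection onto $\cK$, and let
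$\Pi^\perp=I-\Pi$. We denote by $\Xi_1$ and $\Xi_2$ the operators of
multiplication by $L(t)^{-1}$ and $tL(t)^{-1}$, and we set
$X_j=\Pi\Xi_j|_\cK$. Finally, $E:\cH\to\C^{2N}$ is given by
\[ Ef=\frac1{\sqrt{2\pi}}\int_\R L(t)^{-1}f(t)\,dt . \]
\end{definition}

All these operators are bounded. The $\Xi_j$ and $X_j$ are selfadjoint, and
$\Xi_1$ commutes with $\Xi_2$.

\begin{lemma}\label{algebra}
The following statements hold.
\begin{enumerate}
\item $E=\sigma_1E\Xi_1+\sigma_2E\Xi_2$.
\item $[\Pi,\Xi_1]=iE^*\sigma_2E$ and $[\Pi,\Xi_2]=-iE^*\sigma_1E$.
\item There is a bounded operator $\Gamma:\cK\to\C^N$ such that
$Ey=(0,\Gamma y)$ for all $y\in\cK$. In particular $\Pi E^*\sigma_jE\Pi=0$.
\item There is an $N\times N$ matrix $S$ such that
$\Ran(E\Pi^\perp)=\{(e,Se):e\in\C^N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is the identity $(\sigma_1+t\sigma_2)L(t)^{-2}=L(t)^{-1}$.

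The projection $\Pi$ has kernel $\frac{i}{2\pi}(t-s+i0)^{-1}$, and
$(E^*c)(t)=(2\pi)^{-1/2}L(t)^{-1}c$. Thus (2) follows from
\begin{align*}
L(s)^{-1}-L(t)^{-1}&=(t-s)L(t)^{-1}\sigma_2L(s)^{-1},\\
sL(s)^{-1}-tL(t)^{-1}&=-(t-s)L(t)^{-1}\sigma_1L(s)^{-1}.
\end{align*}

By (\ref{inverse}), the first block row of $L(t)^{-1}$ is $(0,B(1,t)^{-1})$.
Its entries are rational, vanish at infinity and have no poles in the closed
upper half-plane, so they belong to the Hardy space. The product of two
functions in the Hardy space has integral zero over $\R$. This proves the first
part of (3). The second part follows because the lower right block of
$\sigma_j$ vanishes.

From (2) we get $\Pi^\perp E^*\sigma_2E\Pi^\perp=0$. So $\Ran(E\Pi^\perp)$ is
orthogonal to its image under the invertible matrix $\sigma_2$, and has
dimension at most $N$. On the other hand $E$ is surjective, since $E^*$ is
injective. By (3) the first components of $Ef$ and $E\Pi^\perp f$ agree, so
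$\Ran(E\Pi^\perp)$ projects onto the first copy of $\C^N$. It is therefore a
graph, which proves (4).
\end{proof}

The next result is a trace formula of the type studied by Helton and Howe
\cite{HH}. The sign of the commutator will be as important as its trace.

\begin{proposition}\label{commutator}
We have $i[X_1,X_2]=\Gamma^*\Gamma$ and $\tr\Gamma^*\Gamma=V(A)/2\pi$.
\end{proposition}

\begin{proof}
Let $H_j=\Pi\Xi_j\Pi^\perp$. By Lemma \ref{algebra}(2),
\begin{equation}\label{hankel}
\Pi E^*\sigma_1E\Pi^\perp=iH_2,\qquad \Pi E^*\sigma_2E\Pi^\perp=-iH_1 .
\end{equation}
Since $\Xi_1$ and $\Xi_2$ commute, $[X_1,X_2]=H_2H_1^*-H_1H_2^*$ on $\cK$. By
parts (1) and (3) of Lemma \ref{algebra}, we have on $\cK$
\[
\Gamma^*\Gamma=\Pi E^*E\Pi=\sum_{j=1}^2\Pi E^*\sigma_jE\Pi^\perp\Xi_j\Pi
=iH_2H_1^*-iH_1H_2^* .
\]
This is the first claim. Let $\ell_{ab}$ be the entries of $L^{-1}$. As
$\ell_{ba}=\overline{\ell_{ab}}$, we have
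$\norm{\Pi\ell_{ba}}=\norm{\Pi^\perp\ell_{ab}}$. Hence
\[
\tr\Gamma^*\Gamma=\tr E\Pi E^*=\frac1{2\pi}\sum_{a,b}\norm{\Pi\ell_{ab}}^2
=\frac1{4\pi}\int_\R\tr L(t)^{-2}\,dt,
\]
and (\ref{traceL}) completes the proof.
\end{proof}

\begin{definition}
For $f\in\cH$ and $x\in\R^2$ let $F(x)=e^{i(x_1\Xi_1+x_2\Xi_2)}f$, and let
$u_f(x)\in\C^N$ be the first component of $EF(x)$.
\end{definition}

By Lemma \ref{algebra}(1) we have $\sigma(D)EF=EF$. Thus $A(D)u_f=0$ on $\R^2$
and $EF=(u_f,B(D)u_f)$. For $p\in\R^2$ we write $p\cdot X=p_1X_1+p_2X_2$.

\begin{lemma}\label{transport}
Let $\gamma(s)$ be a smooth curve in $\R^2$, let $n=(\gamma_2',-\gamma_1')$ and
let $y(s)=\Pi F(\gamma(s))$. Then, with $u_f$ and $B(D)u_f$ evaluated at
$\gamma(s)$,
\[
y'=i(\gamma'\cdot X)y+\Gamma^*B(n)u_f,\qquad \Gamma y=B(D)u_f-Su_f .
\]
\end{lemma}

\begin{proof}
Differentiation gives $y'=i(\gamma'\cdot X)y+i(\gamma_1'H_1+\gamma_2'H_2)F$. By
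(\ref{hankel}) and Lemma \ref{algebra}(3), the last term equals
\[ \Pi E^*\sigma(n)E\Pi^\perp F=\Pi E^*\sigma(n)EF . \]
Now $\Pi E^*(a,b)=\Gamma^*b$, and the second component of $\sigma(n)EF$ is
$B(n)u_f$. This proves the first equation. The second follows from
$EF=(0,\Gamma y)+(u_f,Su_f)$.
\end{proof}

We finish this section by showing that there are enough solutions of the form
$u_f$. The argument follows the classical method of Lax \cite{Lax} and
Malgrange \cite{Malgrange}.

\begin{lemma}\label{runge}
Let $K\subset\R^2$ be compact with connected complement, and let
$A(D)\varphi=0$ in a neighbourhood of $K$. Then for every $\delta>0$ there is
$f\in\cH$ with $|u_f-\varphi|+|\nabla u_f-\nabla\varphi|\leq\delta$ on $K$.
\end{lemma}

\begin{proof}
Let $T$ be a $\C^N$-valued distribution supported in $K$ with $(T,u_f)=0$ for
all $f$. By the Hahn--Banach theorem it suffices to show that $(T,\varphi)=0$.
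Put $\widehat T(\xi)=\int e^{-ix\cdot\xi}T(x)\,dx$ and $h=(\widehat T,0)$. Then
$(T,u_f)=(2\pi)^{-1/2}\int(k(t),f(t))\,dt$ for the continuous function
\[
k(t)=\int L(t)^{-1}e^{-i(x_1+tx_2)L(t)^{-1}}(T(x),0)\,dx
=\sum_\rho\rho\,\mathsf P_\rho\,h(\rho,\rho t).
\]
Here $\rho$ runs through the eigenvalues of $L(t)^{-1}$, and $\mathsf P_\rho$
is the orthogonal projection onto the eigenspace $\ker(I-\sigma(\rho,\rho t))$.
Since $k=0$, we find that
\begin{equation}\label{orth}
h(\xi)\perp\ker(I-\sigma(\xi))\quad\hbox{for all }\xi\in\R^2
\hbox{ with }\xi_1\neq0 .
\end{equation}

We claim that $w(\zeta)=(I-\zeta_1\sigma_1-\zeta_2\sigma_2)^{-1}h(\zeta)$,
which is holomorphic near $0\in\C^2$, extends to an entire function of
exponential type. Let $\omega$ be a real unit vector with $\omega_1\neq0$.
Since $\sigma(\omega)$ is Hermitian, (\ref{orth}) shows that all singularities
of $z\mapsto w(z\omega)$ are removable. There is $z_0$, independent of
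$\omega$, such that $\norm{(I-z\sigma(\omega))^{-1}}\leq1$ for $|z|\geq z_0$.
By the maximum principle, $|w(z\omega)|\leq Ce^{a|z|}$ on $\C$, with $C$ and
$a$ independent of $\omega$.

Let $w_l$ be the homogeneous part of degree $l\geq1$ of the Taylor series of
$w$. Cauchy's estimate and continuity give
$|w_l(\omega_\theta)|\leq C(ea/l)^l$ for all $\theta$. If $w_l$ is written as a
polynomial in $\zeta_1\pm i\zeta_2$, then its $l+1$ coefficients are Fourier
coefficients of $w_l(\omega_\theta)$. Hence
$|w_l(\zeta)|\leq C(l+1)(2ea|\zeta|/l)^l$ on $\C^2$, which proves the claim.

For large real $\xi$ we have $|w(\xi)|\leq|h(\xi)|$, so $w$ grows at most
polynomially on $\R^2$. By the Paley--Wiener--Schwartz theorem, the first
component of $w$ is the Fourier transform of a compactly supported distribution
$T_1$. The equation $(I-\sigma)w=h$ gives $A(D)T_1=-T$. By ellipticity, $T_1$
is real analytic on the connected set $\R^2\setminus K$. It vanishes near
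infinity, so it is supported in $K$. Therefore
$(T,\varphi)=-(T_1,A(D)\varphi)=0$.
\end{proof}

\section{The monodromy and its eigenphases}\label{sec:monodromy}

Assume that $\Omega$ is connected and non-empty, and let $\Phi$ be a conformal
map of the unit disc onto $\Omega$. For $0\leq r<1$ put
\[
\Omega_r=\Phi(\{|z|<r\}),\qquad \gamma(r,s)=\Phi(re^{is}),\qquad
a_r=\partial_r\gamma\cdot X,\qquad a_s=\partial_s\gamma\cdot X .
\]
Define unitary operators $W(r,s)$ on $\cK$ by
\[
W(0,0)=I,\qquad \partial_rW(r,0)=ia_r(r,0)W(r,0),\qquad \partial_sW=ia_sW .
\]
They depend smoothly on $(r,s)$ in the operator norm.

\begin{definition}
The monodromy of $\partial\Omega_r$ is the unitary operator
$U(r)=W(r,2\pi)^*W(r,0)$.
\end{definition}

\begin{proposition}\label{flow}
We have $U(0)=I$ and $U'=iGU$, where $G(r)\geq0$ is of trace class, is
continuous in the trace norm, and satisfies
\[ \int_0^r\tr G(\rho)\,d\rho=\frac{|\Omega_r|V(A)}{2\pi}. \]
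\end{proposition}

\begin{proof}
The curve $\gamma(0,\cdot)$ is constant, so $U(0)=I$. Let
$Z=(\partial_r-ia_r)W$, so that $Z(r,0)=0$, and let $J=r|\Phi'(re^{is})|^2$ be
the Jacobian of $\gamma$. Since $\partial_sa_r=\partial_ra_s$, Proposition
\ref{commutator} gives
\[
\partial_s(W^*Z)=W^*[\partial_s-ia_s,\partial_r-ia_r]W=W^*[a_r,a_s]W
=-iJ\,W^*\Gamma^*\Gamma W .
\]
Hence $Z(r,2\pi)=-iW(r,2\pi)G(r)$, where
$G(r)=\int_0^{2\pi}J\,W^*\Gamma^*\Gamma W\,ds$. As $a_r(r,2\pi)=a_r(r,0)$, we
obtain $(U^*)'=W(r,0)^*Z(r,2\pi)=-iU^*G$. The properties of $G$ follow from its
definition and Proposition \ref{commutator}.
\end{proof}

In particular, $U(r)-I$ is compact.

\begin{definition}
Let $U$ be unitary with $U-I$ compact. The eigenphases of $U$ are the numbers
$\theta\in(0,2\pi)$ such that $e^{i\theta}$ is an eigenvalue of $U$, counted
with multiplicity. Their sum is denoted by $\Theta(U)\in[0,\infty]$.
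\end{definition}

\begin{lemma}\label{lsc}
Let $U_l\to U$ in norm, where the $U_l$ are unitary and $U_l-I$ is compact.
Suppose that each $U_l$ has at least $d\geq0$ eigenphases in
$(2\pi-\eps_l,2\pi)$, where $\eps_l\to0$. Then
$\liminf\Theta(U_l)\geq\Theta(U)+2\pi d$.
\end{lemma}

\begin{proof}
The eigenvalues of $U$ other than $1$ are isolated and have finite
multiplicity. They are therefore stable under norm convergence, with their
multiplicities \cite[Section IV.3]{Kato}. So any finite family of eigenphases
of $U$ is a limit of families of eigenphases of $U_l$. These families stay away
from $2\pi$, so for large $l$ they contain none of the $d$ eigenphases in the
hypothesis. Add these to the sum and take the supremum over finite families.
\end{proof}

\begin{lemma}\label{growth}
For $0\leq r<r'<1$ we have
$\Theta(U(r'))\leq\Theta(U(r))+\int_r^{r'}\tr G(\rho)\,d\rho$.
\end{lemma}

\begin{proof}
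First let $U_0$ be a unitary matrix and $G_0\geq0$ a Hermitian matrix. The
analytic family $e^{i\tau G_0}U_0$, $\tau\in\R$, has analytic eigenvalues
$e^{i\theta_j(\tau)}$ with orthonormal analytic eigenvectors $e_j(\tau)$
\cite[Section II.6]{Kato}. We choose $\theta_j(0)\in[0,2\pi)$. Then
$\theta_j'=(G_0e_j,e_j)\geq0$ and $\sum_j\theta_j'=\tr G_0$. Reducing the
non-negative numbers $\theta_j(1)$ modulo $2\pi$ cannot increase them, so
\begin{equation}\label{finite}
\Theta(e^{iG_0}U_0)\leq\Theta(U_0)+\tr G_0 .
\end{equation}

We may assume that $\Theta(U(r))<\infty$. Then $U(r)=e^{iY}$ with $Y\geq0$ and
$\tr Y=\Theta(U(r))$. Let $\delta=(r'-r)/l$ and $r_j=r+j\delta$. By Proposition
\ref{flow},
\[ e^{i\delta G(r_l)}\cdots e^{i\delta G(r_1)}e^{iY}\longrightarrow U(r') \]
in norm as $l\to\infty$. This remains true if, for each $l$, we replace $Y$ and
the $G(r_j)$ by sufficiently accurate spectral truncations of finite rank. The
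resulting product $U_l$ acts non-trivially only in a finite-dimensional space,
and (\ref{finite}) gives $\Theta(U_l)\leq\tr Y+\delta\sum_j\tr G(r_j)$. Now
apply Lemma \ref{lsc} with $d=0$.
\end{proof}

\section{Dirichlet eigenvalues and eigenphases near $2\pi$}\label{sec:count}

For $0<r<1$ let $A_r$ be the Dirichlet realisation of $A(D)$ on the smooth
bounded domain $\Omega_r$. If $0$ is an eigenvalue of $A_\rho$, then the
Dirichlet to Neumann map, or $M$-function, of $\Omega_r$ is singular at
$r=\rho$. Our aim is to show that the monodromy detects this singularity with
its full multiplicity.

\begin{proposition}\label{pole}
Let $0<\rho<1$ and $d=\dim\ker A_\rho$. There is $C>0$ such that, for all small
$\eps>0$, the operator $U(\rho-\eps)$ has at least $d$ eigenphases in
$(2\pi-C\eps,2\pi)$.
\end{proposition}

\begin{proof}
We may assume that $d\geq1$. By elliptic regularity, each
$\varphi\in\ker A_\rho$ is smooth on $\overline{\Omega_\rho}$. Let $\nu$ be the
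outward unit normal of $\partial\Omega_\rho$. If $\partial_\nu\varphi$ vanishes
identically, then the extension of $\varphi$ by zero is a compactly supported
solution of $A(D)\varphi=0$ in $\R^2$. Taking Fourier transforms and using
$\det A\not\equiv0$, we get $\varphi=0$. As $B(\nu)$ is invertible, there is
therefore $c>0$ such that
\begin{equation}\label{ucp}
\rho\int_0^{2\pi}|\Phi'|^2\,|B(\nu)\partial_\nu\varphi|^2\,ds
\geq 2c\norm{\varphi}^2\quad\hbox{for all }\varphi\in\ker A_\rho .
\end{equation}
Here and below, $\Phi'$ is evaluated at $\rho e^{is}$, and $\nu$ and
$\partial_\nu\varphi$ at $\gamma(\rho,s)$.

Put $r=\rho-\eps$. Applying Lemma \ref{runge} on $\overline{\Omega_r}$ to a
basis of $\ker A_\rho$, we obtain a linear map $\varphi\mapsto f$ such that
$|u_f-\varphi|+|\nabla u_f-\nabla\varphi|\leq\eps^2\norm{\varphi}$ on
$\overline{\Omega_r}$. Let $\norm{\varphi}=1$. Let $y$ and $n$ be as in Lemma
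\ref{transport} for the curve $\gamma(r,\cdot)$, and put $g=B(n)u_f$. On this
curve Taylor's formula gives
\begin{gather*}
u_f=-\eps|\Phi'|\partial_\nu\varphi+O(\eps^2),\qquad
n=\rho|\Phi'|\nu+O(\eps),\\
B(D)u_f=-iB(\nu)\partial_\nu\varphi+O(\eps),
\end{gather*}
uniformly in $s$ and $\varphi$. Thus $g=O(\eps)$. By the second equation of
Lemma \ref{transport} and by (\ref{ucp}),
\begin{equation}\label{form}
\Im\int_0^{2\pi}(g,\Gamma y)\,ds\leq-2c\eps+O(\eps^2).
\end{equation}

Now set $z(s)=W(r,s)^*y(s)$, $z_0=z(0)$ and $U=U(r)$. The first equation of
Lemma \ref{transport} becomes $z'=W^*\Gamma^*g$, so $z'$ and $z-z_0$ are
$O(\eps)$. Since $y(2\pi)=y(0)$, we have $z(2\pi)=Uz_0$. Hence
$\norm{(U-I)z_0}=O(\eps)$ and
\[
\int_0^{2\pi}(g,\Gamma y)\,ds=\int_0^{2\pi}(z',z)\,ds
=((U-I)z_0,z_0)+O(\eps^2).
\]
None of these error terms depends on the size of $f$ or $z_0$. Together with
(\ref{form}), this gives $\Im(Uz_0,z_0)\leq-c\eps$ for small $\eps$. So there
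is $c_1>0$, independent of $\eps$ and $\varphi$, such that
\[ \Im(Uz_0,z_0)+\frac{c_1}{\eps}\norm{(U-I)z_0}^2<0 . \]
In particular the linear map $\varphi\mapsto z_0$ is injective, and the
quadratic form on the left is negative definite on a space of dimension $d$. By
the spectral theorem, $U$ has at least $d$ eigenphases with
$\sin\theta+4c_1\eps^{-1}\sin^2(\theta/2)<0$. This inequality means that
$\cot(\theta/2)<-2c_1/\eps$, and it implies $2\pi-\theta<\eps/c_1$.
\end{proof}

\begin{theorem}\label{second}
Let $m=1$ and let $Q$ be positive definite. Then
$\kappa(A,\Omega)\leq(2\pi)^{-2}|\Omega|V(A)$.
\end{theorem}

\begin{proof}
The matrix $Q$ is constant, and replacing $A$ by $Q^{-1/2}AQ^{-1/2}$ changes
neither side, so we may take $Q=I$. Both sides are additive over the components
of $\Omega$, so we may also assume that $\Omega$ is connected.

By Lemma \ref{growth}, $\Theta(U(r))$ is finite and the function
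\[ \Psi(r)=\int_0^r\tr G(\rho)\,d\rho-\Theta(U(r)) \]
is non-decreasing, with $\Psi(0)=0$. By Proposition \ref{flow},
$\Psi\leq|\Omega|V(A)/2\pi$. Proposition \ref{pole} and Lemma \ref{lsc} show
that $\Psi(\rho)-\Psi(\rho-0)\geq2\pi\dim\ker A_\rho$. Consequently
\begin{equation}\label{kernels}
\sum_{0<\rho<1}\dim\ker A_\rho\leq\frac{|\Omega|V(A)}{4\pi^2}.
\end{equation}

It remains to use the argument of the Morse index theorem \cite{Smale}. Let
$\lambda_j(r)$ be the eigenvalues of $A_r$ in increasing order. After
transplanting by $z\mapsto\Phi(rz)$, they are the eigenvalues of forms on the
unit disc whose coefficients depend continuously on $r$ and which are, up to a
shift, locally uniformly coercive on $H_0^1$. So they are continuous on
$(0,1)$. By Poincar\'e's inequality they are positive for small $r$.

Suppose that $(A(D)u,u)$ is negative definite on a $k$-dimensional subspace of
$C_c^\infty(\Omega;\C^N)$. Its elements are supported in a single
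$\Omega_{r_*}$, so $\lambda_k(r_*)<0$. For each $j\leq k$ choose $\rho_j$ with
$\lambda_j(\rho_j)=0$. At most $\dim\ker A_\rho$ of the $\rho_j$ can equal a
given $\rho$. Hence $k$ is bounded by the left hand side of (\ref{kernels}).
\end{proof}

\section{Pencils of higher order}\label{sec:order}

We return to the general hypotheses of Section 2. The derivatives of $u$ of
order $m-1$ will be regarded as independent unknowns, and their compatibility
conditions will be imposed by a penalty. Define $\iota(\xi):\C^N\to\C^{Nm}$ and
$\beta(\xi):\C^{Nm}\to\C^{N(m-1)}$ by
\[
\iota(\xi)e=\big(\xi_1^{m-1-j}\xi_2^je\big)_{j=0}^{m-1},\qquad
\beta(\xi)w=\big(\xi_2w_j-\xi_1w_{j+1}\big)_{j=0}^{m-2},
\]
with $\beta=0$ if $m=1$. For real $\xi\neq0$ the map $\iota(\xi)$ is injective
and $\ker\beta(\xi)=\Ran\iota(\xi)$.

\begin{lemma}\label{lift}
There are Hermitian matrix polynomials $\Pt$, $\Rt$ and $\Qt$ of size $Nm$,
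homogeneous of degrees $2$, $1$ and $0$, such that $\Qt\geq0$ and
\[ P=\iota^*\Pt\iota,\qquad R=\iota^*\Rt\iota,\qquad Q=\iota^*\Qt\iota \]
on $\R^2$. Moreover, there is $\tau_0>0$ such that $\Pt+\tau\beta^*\beta>0$ on
$\R^2\setminus\{0\}$ for all $\tau\geq\tau_0$.
\end{lemma}

\begin{proof}
Every monomial of degree $2m$ is a product of two monomials of degree $m-1$ and
one of degree $2$. This gives a quadratic matrix polynomial $\Pt$ with
$P=\iota^*\Pt\iota$, which we replace by its Hermitian part. The same argument
gives $\Rt$. By Proposition \ref{FR}, $Q=q^*q$ with $q$ homogeneous of degree
$m-1$. Then $q=q_0\iota$ for a constant matrix $q_0$, and we take
$\Qt=q_0^*q_0$.

If the last statement were false, there would be $\tau_l\to\infty$ and unit
vectors $\xi_l\to\xi$ and $w_l\to w$ such that
$(\Pt(\xi_l)w_l,w_l)+\tau_l|\beta(\xi_l)w_l|^2\leq0$. Then $\beta(\xi)w=0$ and
$(\Pt(\xi)w,w)\leq0$. Thus $w=\iota(\xi)e$ with $e\neq0$ and
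$(P(\xi)e,e)\leq0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\Omega$ and $A=P+R-Q$ satisfy hypotheses (1)--(3) of Section 2. Then
\[
\kappa(A,\Omega)\leq\frac{|\Omega|}{4\pi^2}\int_{\R^2}n_-(A(\xi))\,d\xi
=\frac{|\Omega|}{16\pi^2}\int_0^{2\pi}
\tr\big[(P^{-1}R)^2+2P^{-1}Q\big](\omega_\theta)\,d\theta .
\]
\end{theorem}

\begin{proof}
The equality is Lemma \ref{volume}. For $\tau\geq\tau_0$ put
\[ A^{(\tau)}=(\Pt+\tau\beta^*\beta)+\Rt-(\Qt+\tau^{-1}I). \]
This symbol satisfies the hypotheses of Theorem \ref{second}, and
$\iota^*A^{(\tau)}\iota\leq A$ on $\R^2$. The operator $\iota(D)$ maps
$C_c^\infty(\Omega;\C^N)$ injectively into $C_c^\infty(\Omega;\C^{Nm})$. By
Plancherel's theorem and Theorem \ref{second},
\[
\kappa(A,\Omega)\leq\kappa(A^{(\tau)},\Omega)
\leq\frac{|\Omega|}{4\pi^2}V(A^{(\tau)}).
\]

It remains to show that $V(A^{(\tau)})\to V(A)$ as $\tau\to\infty$. Fix
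$\xi\neq0$ with $\det A(\xi)\neq0$, which excludes only a null set. Write
$A^{(\tau)}(\xi)$ in block form with respect to $\Ran\iota(\xi)$ and its
orthogonal complement. The off-diagonal blocks do not depend on $\tau$, and the
smallest eigenvalue of the second diagonal block tends to $+\infty$. The Schur
complement of that block therefore converges to the compression of
$\Pt+\Rt-\Qt$ to $\Ran\iota(\xi)$, which is congruent to the invertible matrix
$A(\xi)$. Hence $n_-(A^{(\tau)}(\xi))=n_-(A(\xi))$ for large $\tau$. Finally,
$A^{(\tau)}$ increases with $\tau$, so $n_-(A^{(\tau)})\leq n_-(A^{(\tau_0)})$.
The latter function is integrable by Lemma \ref{volume}, and dominated
convergence completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By Weyl's law, the ratio of the two sides tends to $1$ when a smooth
bounded domain is dilated to infinity, provided that $V(A)>0$. The constant is
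therefore optimal for every symbol.
\item Simple connectivity enters through the conformal exhaustion and through
Lemma \ref{runge}. No regularity of $\partial\Omega$ is needed.
\end{enumerate}
\end{remark}

\section{Applications}

\subsection*{Buckling of anisotropic plates}
The eigenvalues of the clamped problem $P(D)u=\Lambda Q(D)u$ are
\[
\Lambda_k=\inf_{\dim\mathcal L=k}\ \sup_{0\neq u\in\mathcal L}
\frac{(P(D)u,u)}{(Q(D)u,u)},
\]
where $\mathcal L\subset C_c^\infty(\Omega;\C^N)$ and a quotient with zero
denominator is read as $+\infty$.

\begin{corollary}\label{buckling}
Let $\Omega$, $P$ and $Q\not\equiv0$ be as in Section 2. Then for every
$k\geq1$,
\[
\Lambda_k\geq\frac{8\pi^2k}{|\Omega|}
\left(\int_0^{2\pi}\tr\big(P^{-1}Q\big)(\omega_\theta)\,d\theta\right)^{-1}.
\]
\end{corollary}

\begin{proof}
If $\lambda>\Lambda_k$, then $\kappa(P-\lambda Q,\Omega)\geq k$. Apply Theorem
\ref{main} with $R=0$ and let $\lambda$ decrease to $\Lambda_k$.
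\end{proof}

For $N=1$ and $m=2$ this covers every homogeneous anisotropic Kirchhoff plate
under every constant compressive stress. For $N=2$, $m=1$ and $Q=I$ it covers
the in-plane vibrations of a clamped anisotropic elastic body.

\begin{example}
Consider an orthotropic plate compressed along the first axis:
\[
D_1\partial_1^4u+2D_3\partial_1^2\partial_2^2u+D_2\partial_2^4u
=-\Lambda\,\partial_1^2u,\qquad u\in H_0^2(\Omega),
\]
where the constants satisfy $D_1,D_2>0$ and $D_3>-\sqrt{D_1D_2}$. The integral
in Corollary \ref{buckling} equals
\[
2\int_\R\frac{dt}{D_1+2D_3t^2+D_2t^4}
=\frac{2\pi}{\sqrt{2D_1(D_3+\sqrt{D_1D_2})}} .
\]
Hence, for all $k$,
\[ \Lambda_k\geq\frac{4\pi k}{|\Omega|}\sqrt{2D_1\big(D_3+\sqrt{D_1D_2}\big)} . \]
\end{example}

\subsection*{Constant gauge potentials and spin--orbit coupling}
Let $\alpha_1$, $\alpha_2$ and $v$ be constant Hermitian $N\times N$ matrices,
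which need not commute.

\begin{corollary}\label{gauge}
Let $\Omega$ be as in Section 2 and let
$\lambda I\geq\alpha_1^2+\alpha_2^2+v$. Then the number of Dirichlet
eigenvalues of
$(-i\partial_1-\alpha_1)^2+(-i\partial_2-\alpha_2)^2+v$ in $(-\infty,\lambda]$
is at most
\[ \frac{|\Omega|}{4\pi}\,\tr(\lambda I-v). \]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $P=|\xi|^2I$,
$R=-2(\xi_1\alpha_1+\xi_2\alpha_2)$ and
$Q=\lambda'I-v-\alpha_1^2-\alpha_2^2$, where $\lambda'>\lambda$. Since
$\int_0^{2\pi}\tr R(\omega_\theta)^2d\theta=4\pi\,\tr(\alpha_1^2+\alpha_2^2)$,
we have $V(A)=\pi\,\tr(\lambda'I-v)$. Let $\lambda'$ decrease to $\lambda$.
\end{proof}

\begin{example}
Let $s_1$ and $s_2$ be the first two Pauli matrices and let $a,b\in\R$. The
Hamiltonian with Rashba coupling $a$ and Dresselhaus coupling $b$ has the
symbol
\[ |\xi|^2I+a(\xi_2s_1-\xi_1s_2)+b(\xi_1s_1-\xi_2s_2). \]
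It is of the above form, with
$v=-\alpha_1^2-\alpha_2^2=-\frac12(a^2+b^2)I$. For every $\lambda\geq0$ it
therefore has at most
\[ \frac{|\Omega|}{4\pi}\big(2\lambda+a^2+b^2\big) \]
Dirichlet eigenvalues in $(-\infty,\lambda]$.
\end{example}

\end{document}
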